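# Which Lie groups are limits of finite groups?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the almost connected locally compact groups that can be approximated by finite groups in the sense of Turing and Gordon. The criterion is arithmetic, and we prove that it is universal. For every real point $t$ of an affine variety $X$ over $\mathbb Q$, there is a simply connected 3-step nilpotent Lie group that is approximable if and only if $t$ is a limit of rational points of $X$. Hence some nilpotent Lie groups are not approximable, and are not Lie models of approximate groups. Moreover, Hilbert's tenth problem over $\mathbb Q$ reduces to deciding approximability.

## 1. Introduction

A locally compact group $G$ is *approximable* if, for every compact $C\subset G$ and every identity neighbourhood $O$, there are a finite group $F$ and a map $\eta:F\to G$ with
$$C\subset O\,\eta(F),\qquad \eta(x)\eta(y)\in O\,\eta(xy)\quad\text{whenever }\eta(x),\eta(y)\in C.$$
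This is the starting point of Gordon's programme of doing harmonic analysis on $G$ through finite groups. Zlatoš [Zl] proved Gordon's conjectures for abelian groups. He remarks, after his Proposition 1.5.6, that a characterization of the approximable groups is missing.

### Previous results

- Turing [Tu] proved that a compact connected approximable Lie group is a torus. See [Ge, CHP] for general compact groups.
- Abelian groups are approximable [Go, Zl]. A discrete group is approximable if and only if it is locally embeddable in finite groups (LEF) [VG].
- Approximable groups are unimodular. Simple Lie groups are not approximable, while simply connected nilpotent Lie groups with a lattice are. See [VG, AGG, GG].
- The strongest obstruction is due to Breuillard, Green and Tao [BGT], building on Hrushovski [Hr]: the Lie algebra must be nilpotent. Zamora [Za, Proposition 8.2] showed further that the approximating groups are locally modelled on lattices in nilpotent Lie groups whose group laws converge. Related constructions appear in [TT, Wa].

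For simply connected groups, this left the gap between having a lattice and being nilpotent. To my knowledge, no connected nilpotent Lie group was known to be non-approximable. Nor was any real nilpotent Lie algebra known not to be a limit of rational nilpotent ones.

### New results

Let $G$ be a Lie group with finitely many components and nilpotent identity component $G^\circ$. Let $K$ be a maximal compact subgroup. Then $G=G^\circ K$, the group $T=K\cap G^\circ$ is a central torus of $G^\circ$, and $\Lambda=\exp^{-1}(1)$ is a lattice in $\mathfrak t=\operatorname{Lie}T$. The finite group $\Phi=K/T$ acts on $\mathfrak g$ by $\operatorname{Ad}$.

Call a nilpotent Lie bracket on the vector space $\mathfrak g$ *$G$-rational* if it is $\Phi$-invariant, has $\Lambda$ in its centre, and admits a $\Phi$-invariant $\mathbb Q$-form containing $\Lambda$.

**Theorem A.** *For a Lie group $G$ with finitely many components, the following are equivalent.*

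1. *$G$ is approximable.*
2. *$G$ has a hyperfinite model, as defined in §2.1.*
3. *$G^\circ$ is nilpotent, and the bracket of $\mathfrak g$ is a limit of $G$-rational brackets.*

*An almost connected locally compact group is approximable if and only if all its Lie quotients by compact normal subgroups satisfy (3).*

For simply connected $G$, condition (3) says that $\mathfrak g$ lies in the real closure of the rational points of the variety of nilpotent Lie brackets. In that case its necessity can also be extracted from [BGT, Za]. The main result shows that this condition is as complicated as the general problem of approximating real points by rational points.

**Theorem B.** *Let $X$ be an affine variety over $\mathbb Q$ and let $t\in X(\mathbb R)$. There is a 3-step nilpotent real Lie algebra $\mathfrak g(X,t)$, with structure constants in $\mathbb Q(t)$, whose simply connected group is approximable if and only if $t$ lies in the closure of $X(\mathbb Q)$ in $X(\mathbb R)$. Its dimension depends only on $X$, and it can be computed when $t$ is algebraic.*

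**Corollary C.** *Every connected nilpotent Lie group of step at most 2 is approximable. There is a 3-step nilpotent Lie algebra, defined over $\mathbb Q(\sqrt2)$, that is not the Lie algebra of any of the following:*

- *an approximable Lie group;*
- *a Lie model of an ultraproduct of finite approximate subgroups;*
- *an equivariant Gromov–Hausdorff limit of discrete isometry groups of proper metric spaces.*

Thus the converse of the Breuillard–Green–Tao nilpotency theorem is false.

**Corollary D.** *From an integer polynomial $f$ one can compute a 3-step nilpotent Lie algebra over $\mathbb Q(\sqrt2)$ whose simply connected group is approximable if and only if $f$ has a rational zero.*

The recent preprint [OA] proves that no algorithm decides whether an integer polynomial has a rational zero. With that theorem, **approximability of simply connected nilpotent Lie groups is undecidable**. Nothing else below depends on [OA].

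The difficulty in Theorem B is to control *all* nilpotent deformations of a nilpotent Lie algebra, including those of higher step or with fewer generators. Section 3 encodes $X$ in a 2-step algebra, using the von Staudt constructions familiar from Mnëv's universality theorem [Mn]. The encoding survives every deformation that keeps the derived algebra and the 2-cocycles. Section 4 enlarges the algebra so that all nilpotent deformations keep them. The strategy of enlarging an object to remove unwanted deformations is inspired by Jelisiejew's work on Hilbert schemes [Je].

Section 6 settles the much easier case of $p$-adic Lie groups. General totally disconnected groups are not treated.

## 2. Proof of Theorem A

### 2.1. Models

We work in an ultrapower along a nonprincipal ultrafilter on $\mathbb N$. A *(hyperfinite) model* of a second countable locally compact group $G$ is a surjective homomorphism $\pi:\Gamma\to G$ with the following properties.

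- $\Gamma$ is a countable union of hyperfinite sets, and its operations are internal on internal subsets.
- If $C\subset O\subset G$, with $C$ compact and $O$ open, then some internal $A$ satisfies $\pi^{-1}(C)\subset A\subset\pi^{-1}(O)$.

By saturation, internal subsets of $\Gamma$ are hyperfinite and have relatively compact image. A map or subset is *piecewise internal* if it is internal on each internal set.

If $G$ is approximable, take an ultraproduct $\eta:F\to{}^*G$ of better and better approximations. Let $\Gamma$ be the set of elements with nearstandard image, and put $\pi=\operatorname{st}\circ\eta$. This is a model, so (1) implies (2). Hrushovski's Lie models are also models. So is the bounded-displacement part of the ultraproduct of an equivariantly convergent sequence of discrete isometry groups.

Models restrict to open subgroups. We use two further operations.

*Quotients.* If $Z\lhd\Gamma$ is piecewise internal and $\pi(Z)$ is closed, then $\Gamma/Z$ models $G/\pi(Z)$. Here $\Gamma/Z$ is represented by a piecewise internal transversal.

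*Coverings.* If $\tilde G\to G$ is a covering of Lie groups, then $\Gamma\times_G\tilde G$ models $\tilde G$. For the internal structure, use saturation to write $\pi=\operatorname{st}\circ\eta$ with $\eta$ piecewise internal. Represent elements by pairs consisting of $\gamma$ and a nearstandard lift of $\eta(\gamma)$, and multiply by taking the nearest lift.

The following is our input from [BGT, Proposition 7.3, Theorem 8.1 and §9]. It is proved there for local groups, so it applies to models.

**Theorem (Breuillard–Green–Tao).** *Let $\pi:\Gamma\to G$ be a model of a Lie group. Then $\mathfrak g$ is nilpotent. Let $B\subset\mathfrak g$ be a sufficiently small open ball about $0$, and let $A$ be a symmetric internal set with*
$$\pi^{-1}(\exp B)\subset A\subset\pi^{-1}(\exp 2B).$$
*Put $\|g\|=1/N$ if $N\in{}^*\mathbb N$ is least with $g^N\notin A$, and $\|g\|=0$ if there is no such $N$. Then, for a standard constant $C$ and all $g,h\in A$,*
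$$\|gh\|\le C(\|g\|+\|h\|),\qquad \|[g,h]\|\le C\|g\|\,\|h\|.$$

The elements of norm zero therefore form an internal subgroup. Its image is a subgroup inside $\exp 2B$, hence trivial. So it is the largest internal subgroup of $\ker\pi$, and it is normal in $\Gamma$. Dividing by it, we may assume that the model is *reduced*: $\ker\pi$ has no nontrivial internal subgroup. Pullbacks of reduced models to coverings are reduced.

### 2.2. Polynomial coordinates

In this subsection $\pi:\Gamma\to G$ is a reduced model of a simply connected nilpotent group of dimension $d$. The arguments are global versions of those in [BGT, §9] and [Za].

For infinite $M\in{}^*\mathbb N$, let $O_M=\{m\in{}^*\mathbb Z: m/M\text{ is finite}\}$. Say that $g$ *has powers on $O_M$* if $m\mapsto g^m$ extends to a piecewise internal homomorphism $O_M\to\Gamma$. This holds as soon as the internally defined powers $g,\dots,g^M$ stay in an internal set. In that case
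$$\pi(g^m)=\exp(\operatorname{st}(m/M)\,Y)\quad\text{for some }Y\in\mathfrak g.\tag{2.1}$$
Indeed, the $m$ with $m/M\approx0$ map to a bounded, hence trivial, subgroup of $G$. Also, a locally bounded homomorphism $\mathbb R\to G$ is a one-parameter subgroup.

**Lemma 1.** *There are infinite $N_1,\dots,N_d$ and elements $u_i$ with powers on $O_{N_i}$ such that:*

- *the associated vectors $Y_i$ form a basis of $\mathfrak g$;*
- *each element of $\Gamma$ is uniquely $u_1^{m_1}\cdots u_d^{m_d}$ with $m_i\in O_{N_i}$;*
- *the sets $\Gamma_i=\{m_1=\dots=m_{i-1}=0\}$ form a central series.*

*Proof.* If $d=0$, then $\Gamma$ is internal and hence trivial. Let $d>0$ and choose $u\ne1$ of least norm $1/N$. The norm is nonzero because the model is reduced. It is infinitesimal because $G$ is not discrete.

By the commutator estimate, $u$ commutes with every $h$ with $\|h\|<1/C$. Such elements generate $\Gamma$, so $u$ is central. It has powers on $O_N$, and its vector $Y$ in (2.1) is nonzero and lies in $2B$. If $u^m=1$ with $m\neq0$, then $|m|<N$, and the powers of $u$ never leave $A$. So $Z=\{u^m\}\cong O_N$. This subgroup is central and piecewise internal, and $\pi(Z)=\exp\mathbb RY$.

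*Claim: if $M/N$ is finite and $\bar g\in\Gamma/Z$ has powers on $O_M$, then so does some lift of $\bar g$.*

Choose internal lifts $s(m)$ of $\bar g^m$ for $0\le m\le M$, with $s(0)=1$. Write $s(a)s(b)=s(a+b)u^{c(a,b)}$. Then $|c|\le\delta$ for some $\delta\in O_N$. Put $k(m)=\sum_{j<m}c(j,1)$. The cocycle identity gives $c(a,b)=k(a+b)-k(a)-k(b)$.

Thus $h(m)=k(m)-mk(M)/M$ is additive up to $\delta$ and vanishes at $M$. Take $m$ maximizing $|h|$ and double whichever of $m$ and $M-m$ is at most $M/2$. This gives $|h|\le3\delta$. Let $r$ be an integer nearest to $k(M)/M$, and put $g=s(1)u^{-r}$. Then
$$g^m=s(m)u^{k(m)-rm},\qquad |k(m)-rm|\le3\delta+M/2\qquad(0\le m\le M),$$
which proves the claim.

Now suppose that $\bar g$ has powers on $O_N$, all mapping to $1$ in $G/\pi(Z)$. The lift $g$ has vector $\theta Y$ for some real $\theta$. Multiplying $g$ by a standard power of $u$, we may assume $|\theta|\le1/2$. Then $g^m\in A$ for $0\le m\le N$. Hence $\|g\|<\|u\|$, and $\bar g=1$.

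In particular $\Gamma/Z$ is reduced. Induction gives $\bar u_i$ and $N_i$ for $i<d$. The previous paragraph also shows that each $N_i/N$ is finite. Lift the $\bar u_i$ by the claim and put $u_d=u$. ∎

**Lemma 2.** *In the coordinates $m_i/N_i$, the group operations of $\Gamma$ and its piecewise internal automorphisms are polynomial maps of standard degree, with finite coefficients in ${}^*\mathbb Q$.*

*Proof.* Put $F_j=\Gamma_i$, where $i\ge1$ is least with $2^i\ge j$, and $\Gamma_i=1$ for $i>d$. Then $[F_j,F_k]\subset F_{j+k}$. Call a map from an abelian group to $\Gamma$ *polynomial* if its $j$-fold differences lie in $F_j$ for all $j$. Homomorphisms are polynomial. By the Lazard–Leibman theorem [Le; GTZ, Appendix B], polynomial maps form a group under pointwise multiplication.

Suppose a polynomial map $f$ takes values in $\Gamma_i$. Its $i$-th coordinate $p$ has vanishing differences of order greater than $2^i$. So $u_i^{-p}f$ is polynomial and takes values in $\Gamma_{i+1}$. By induction, all coordinates of any polynomial map have vanishing differences of order greater than $2^d$.

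The maps in the lemma, viewed on $\prod O_{N_i}$ or its square, are finite products of piecewise internal homomorphisms. By Newton's interpolation formula and internal induction, their coordinates are polynomials over ${}^*\mathbb Q$. In the rescaled coordinates they have finite values at standard integer points. Hence their coefficients are finite. ∎

Polynomial identities valid on $\Gamma$ hold identically. So the law of $\Gamma$ defines an internal nilpotent Lie group on ${}^*\mathbb R^d$, defined over ${}^*\mathbb Q$. The standard part of this law is the law of $G$ in the coordinates $\prod\exp(t_iY_i)$. Its Lie bracket $\mu'$ is therefore ${}^*$rational and infinitely close to the bracket of $\mathfrak g$.

The coordinates of $x^k$ are polynomials in $k$ of degree at most $2^d$. So $\log x$, their derivative at $k=0$, is a fixed rational combination of the coordinate vectors of $x,x^2,\dots,x^{2^d}$. Thus for $x\in\Gamma$,
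$$\log x\in{}^*\mathbb Q^d,\qquad \log x\approx\log\pi(x).\tag{2.2}$$

### 2.3. (2) implies (3)

Let $\Gamma$ be a reduced model of $G$. Pull $\pi^{-1}(G^\circ)$ back to the universal cover of $G^\circ$, obtaining $\tilde\Gamma$. Apply §2.2 to get $\mu'$.

For $\lambda\in\Lambda$, the element $(1,\exp\lambda)$ is central in $\tilde\Gamma$. By (2.2), its logarithm $\lambda'$ is ${}^*$rational and infinitely close to $\lambda$. It is central for $\mu'$ and additive in $\lambda$.

The group $\Gamma$ acts on $\tilde\Gamma$ by lifted conjugation. Lemma 2 gives a homomorphism $\theta$ from $\Gamma$ to the ${}^*$rational automorphisms of $\mu'$, with
$$\theta(\gamma)\approx\operatorname{Ad}\pi(\gamma),\qquad \theta(\gamma)\lambda'=(\operatorname{Ad}\pi(\gamma)\lambda)'.$$

Let $I=\{\exp\operatorname{ad}x: x\in{}^*\mathbb Q^d,\ \operatorname{ad}x\approx0\}$. This group is normalized by $\theta(\Gamma)$ and contains $\theta(\pi^{-1}T)$. So the pairs $(\pi(\gamma)T,\ i\theta(\gamma))$, with $\gamma\in\pi^{-1}K$ and $i\in I$, form an extension of $\Phi$ by $I$.

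The group $I$ has a finite invariant central series whose factors are $\mathbb Q$-vector spaces. Since $H^2(\Phi,\cdot)$ vanishes on such spaces, the extension splits. We obtain an action $\rho$ of $\Phi$ by ${}^*$rational automorphisms of $\mu'$, with $\rho(a)\approx\operatorname{Ad}a$ and $\rho(a)\lambda'=(\operatorname{Ad}(a)\lambda)'$.

Choose a linear map $J_0\approx1$ with $J_0\lambda=\lambda'$ on $\Lambda$, and put
$$J=|\Phi|^{-1}\sum_{a\in\Phi}\rho(a)J_0\operatorname{Ad}(a)^{-1}.$$
Then $J\approx1$, $J\lambda=\lambda'$, and $J$ intertwines $\operatorname{Ad}$ with $\rho$. The pullback of $\mu'$ by $J$ is internally $G$-rational, with form $J^{-1}({}^*\mathbb Q^d)$. It is infinitely close to the bracket of $\mathfrak g$. Transfer gives (3).

### 2.4. (3) implies (1)

For a $G$-rational bracket $\nu$, let $N_\nu$ be $\mathfrak g$ with the Baker–Campbell–Hausdorff product of $\nu$. Put
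$$G_\nu=(N_\nu\rtimes K)\big/\{(x,\exp(-x)):x\in\mathfrak t\}.$$
The same formula with the original bracket gives $G$. The underlying manifold is independent of $\nu$, and the multiplication depends continuously on $\nu$, uniformly on compact sets. So it suffices to approximate $G_\nu$.

The group $K$ has a finite subgroup meeting every component [BS, Lemme 5.11]. Multiplying it by the $m$-torsion of $T$ gives arbitrarily dense finite subgroups $E\subset K$. Let $L\subset N_\nu$ be generated by $\exp^{-1}(E\cap T)$ and a finite $\Phi$-invariant subset of the $\mathbb Q$-form. It is a finitely generated group of rational points, hence discrete.

The image $\Delta$ of $L\rtimes E$ in $G_\nu$ is discrete, finitely generated and virtually nilpotent. In particular it is residually finite. Given $C$ and a compact $O$, we can arrange that $C\subset O\Delta$.

If $G_\nu$ is compact, then $\Delta$ is finite and we are done. Otherwise take a finite quotient $F$ of $\Delta$ that is injective on $S=\Delta\cap(O^{-1}C\cup C^2)$. Let $\eta$ invert the quotient map on the image of $S$, and send the rest of $F$ outside $C$. This is the required approximation.

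Finally, approximability clearly passes to quotients by compact normal subgroups. Conversely, $G$ is approximable if it has arbitrarily small compact normal subgroups with approximable quotient: compose $\eta$ with a section. By the Gleason–Yamabe theorem, an almost connected group has arbitrarily small compact normal subgroups with Lie quotient. This proves Theorem A. ∎

## 3. Encoding a variety in a 2-step algebra

### 3.1. A configuration of vectors

Add coordinates for the intermediate steps in evaluating the equations of $X$. We may then assume that $X$ is defined by $t_0=0$, $t_1=1$, and equations of the forms $t_k=t_it_j$ and $t_k=t_i+t_j$.

For $t\in X(\mathbb R)$, let $v_1,\dots,v_s\in\mathbb R^3$ list the labelled vectors
$$E_1=(1,0,0),\quad E_2=(0,1,0),\quad P_i=(t_i,t_i,1),\quad Q_{ij}=(t_i,t_j,1),\quad R_i=(1,t_i,0).$$
Let $\mathcal I$ be the following family of triples of labels:

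- $P_0P_1P_i$ for $i\geq2$;
- $E_2P_iQ_{ij}$, $E_1P_jQ_{ij}$, $E_1E_2R_i$ and $P_0R_iQ_{1i}$ for all $i,j$;
- $P_0R_jQ_{ik}$ for each equation $t_k=t_it_j$;
- $R_1Q_{0j}Q_{ik}$ for each equation $t_k=t_i+t_j$.

For every $t$, the vectors are nonzero, each triple in $\mathcal I$ has rank exactly 2, and any $s-1$ of the vectors span $\mathbb R^3$.

Consider a nearby configuration in which the triples of $\mathcal I$ remain dependent. In the projective coordinates given by its frame $E_1,E_2,P_0,P_1$, it is the configuration of a point $t'\in X(\mathbb R)$ near $t$. If all its vectors span rational lines for some $\mathbb Q$-structure on $\mathbb R^3$, then $t'\in X(\mathbb Q)$.

### 3.2. A graph

Take *data vertices* $\mathcal D=\{a_1,b_1,\dots,a_s,b_s\}$, and join all pairs except the pairs $\{a_i,b_i\}$. A *type* is a subset of $\mathcal D$ that has at most three elements, or equals $\mathcal D$, or equals $\{a_i,b_i:i\in I\}$ for some $I\in\mathcal I$.

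For each type $\tau$, add $mk_\tau$ *auxiliary vertices* whose set of neighbours in $\mathcal D$ is $\tau$. Choose the positive integers $k_\tau$ so that the sums $\sum_{\tau\ni x}k_\tau$, for $x\in\mathcal D$, are distinct and less than $\frac14\sum_\tau k_\tau$. Join pairs of auxiliary vertices independently with probability $1/2$.

The following two properties hold with probability tending to 1 as $m\to\infty$. Fix a graph that has both.

**(E)** Let $S$ be $\mathcal D$ or a set of at most three vertices, and let $x\notin S$. At least ten auxiliary vertices outside $S\cup\{x\}$ are adjacent to all of $S$, and to no vertex of $\{x\}\cup(\mathcal D\setminus S)$.

**(R)** Every automorphism fixes every data vertex.

For (E), there are polynomially many conditions, each failing with exponentially small probability. For (R), each data vertex has a degree shared by no other vertex.

### 3.3. The algebras

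Let $A$ have the vertices as a basis. Define a 2-step algebra $\mathfrak h=A\oplus U$, with $U$ central, as follows. Adjacent vertices commute, and $[a_i,b_i]=v_i\in\mathbb R^3\subset U$. The brackets of the remaining pairs form a basis of a complement of $\mathbb R^3$ in $U$.

Define
$$\partial:\Lambda^3A\to U\otimes A,\qquad \partial(x\wedge y\wedge z)=\sum_{\rm cyc}[x,y]\otimes z,$$
and put $W_0=\operatorname{coker}\partial$. Let $\mathfrak g_0=A\oplus U\oplus W_0$ be the graded 3-step algebra in which $[u,x]$ is the class of $u\otimes x$. The space of scalar 2-cocycles of $\mathfrak h$ is
$$Z^2(\mathfrak h)=\Lambda^2A^*\oplus W_0^*.\tag{3.1}$$

Assign weights $\operatorname{wt}a_i=\epsilon_0+\epsilon_i$, $\operatorname{wt}b_i=\epsilon_0-\epsilon_i$, and $\operatorname{wt}z=\epsilon_z$ for auxiliary $z$. Here the $\epsilon$'s are independent. This defines an action of a split torus $\mathbb T$ on $\mathfrak h$ and $\mathfrak g_0$. The weight spaces of $\Lambda^2A$ and $\Lambda^3A$ are lines, except for the span of the $a_i\wedge b_i$ and, for each vertex $x$, the span of the $a_i\wedge b_i\wedge x$.

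Let $I_x=\{i: x\text{ is adjacent to }a_i\text{ and }b_i\}$. Computing one weight at a time gives
$$\dim\ker\partial=\#\{\text{triangles}\}+\sum_x\bigl(|I_x|-\operatorname{rank}(v_i)_{i\in I_x}\bigr).\tag{3.2}$$
Each $I_x$ has at most one element, belongs to $\mathcal I$, or has at least $s-1$ elements. So (3.2) is independent of $t$. Every $I\in\mathcal I$ occurs as some $I_x$.

For a set $S$ of vertices, let $U(S)$ be the span of the brackets of its elements.

**Lemma 3.** *Let $S$ be as in (E). Suppose that $u\in U$ commutes in $\mathfrak g_0$ with all but at most four of the auxiliary vertices adjacent to all of $S$. Then $u\in U(S)$. In particular, no nonzero element of $U$ is central in $\mathfrak g_0$.*

*Proof.* We may assume that $u$ is a weight vector. Suppose first that $u=[x,y]$, where $\{x,y\}$ is a non-edge other than a pair $\{a_i,b_i\}$. Then
$$[[x,y],z]\ne0\quad\text{for every auxiliary }z\notin\{x,y\}\text{ not adjacent to }x.\tag{3.3}$$
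Indeed, $x\wedge y\wedge z$ spans its weight space, and its image under $\partial$ contains the nonzero term $[z,x]\otimes y$. By (E) it follows that $x\in S$, and likewise $y\in S$.

If $u\in\mathbb R^3$, choose $z$ of type $S\cap\mathcal D$ commuting with $u$. Then $u\otimes z=\partial\sum\lambda_i\,a_i\wedge b_i\wedge z$ for some scalars $\lambda_i$. This forces $\lambda_i=0$ unless $a_i,b_i\in S$, and $u=\sum\lambda_iv_i$. ∎

### 3.4. Deformations that keep the cocycles

Let $\mu$ be the bracket of $\mathfrak h$. Let $\mathcal Y$ be the algebraic set of Lie brackets $\nu$ on $A\oplus U$ that take values in $U$ and satisfy $\dim Z^2(\nu)\ge\dim Z^2(\mu)$.

**Proposition 4.** *If $\mu$ is a limit of brackets in $\mathcal Y$ that have $\mathbb Q$-forms, then $t$ is a limit of points of $X(\mathbb Q)$.*

We first study the tangent space $\mathcal T$ to the equations of $\mathcal Y$ at $\mu$. Let $d_\nu:\Lambda^2\mathfrak h^*\to\Lambda^3\mathfrak h^*$ be the Chevalley–Eilenberg differential, which is linear in $\nu$. The equations are the Jacobi identity and the minors expressing $\operatorname{rank}d_\nu\le\operatorname{rank}d_\mu$. So $c\in\mathcal T$ if and only if
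$$\sum_{\rm cyc}c(\mu(x,y),z)=0\qquad\text{and}\qquad d_c(\ker d_\mu)\subset\operatorname{im}d_\mu.$$

The first condition gives $c(U,U)=0$ and (i) below. The second, applied to the cocycles $W_0^*$, gives (ii) and (iii). Brackets here are taken in $\mathfrak g_0$.

- (i) $\sum_{\rm cyc}c([x,y],z)=0$ for $x,y,z\in A$.
- (ii) $[c(u,x),y]=[c(u,y),x]$ for $u\in U$ and adjacent $x,y$.
- (iii) The map $x\wedge y\wedge z\mapsto\sum_{\rm cyc}[c(x,y),z]$ vanishes on $\ker\partial$.

**Lemma 5.** *Every $c\in\mathcal T$ of nonzero weight $\chi$ is tangent to the orbit of $\mu$ under $GL(A)\times GL(U)$.*

*Proof.* By total degree, $c$ is supported either on $U\times A$ or on $A\times A$.

*Case 1: $c$ is supported on $U\times A$.* We show that $c=0$. Condition (ii) and Lemma 3 give:

$(*)$ Let $|P|\le2$. If $c(u,z)=0$ for all but at most one of the auxiliary $z$ adjacent to all of $P$, then $c(u,q)\in U(P\cup\{q\})$ for every vertex $q$.

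By (i), $c([x,y],z)=0$ if $z$ is adjacent to $x$ and $y$. So $c([x,y],q)\in U(\{x,y,q\})$. If $c\neq0$, comparing weights shows that $\chi=-\operatorname{wt}r$ for a vertex $r$, and that $c([x,y],q)=0$ unless $r\in\{x,y,q\}$.

If $r\notin\{x,y\}$, then $(*)$ with $P=\emptyset$ gives $c([x,y],\cdot)=0$. Now let $y\ne r$. By (i) and what was just proved, $c([r,y],z)=0$ for $z$ adjacent to $r$. So $c([r,y],q)\in\mathbb R[r,q]$ by $(*)$. This element has weight $\operatorname{wt}y+\operatorname{wt}q$, so it is zero.

*Case 2: $c$ is supported on $A\times A$.* Suppose $\operatorname{wt}x'-\operatorname{wt}x=\chi$. For auxiliary $z\ne x'$ adjacent to $x$ but not to $x'$, weights give $c(x,z)=\lambda_z[x',z]$.

If two such vertices $z,z'$ are adjacent, weights give $c(z,z')=0$. Then (iii), applied to $x\wedge z\wedge z'$, gives $(\lambda_z-\lambda_{z'})[[x',z],z']=0$. So $\lambda_z=\lambda_{z'}$ by (3.3). By (E), any two such vertices have a common neighbour of the same kind. Hence $\lambda_z$ is a constant $\lambda$.

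Put $Mx=\lambda x'$, and put $Mx=0$ if there is no such $x'$. Subtract from $c$ the orbit direction $[M\cdot,\cdot]+[\cdot,M\cdot]$. Now $c(x,z)=0$ whenever $z$ is auxiliary, $\epsilon_z$ does not occur in $\chi$, and $x$ is adjacent to $z$. At most four $\epsilon_z$ occur in $\chi$.

The kernel of $\mu:\Lambda^2A\to U$ is spanned by the edges and the relations $\sum\lambda_i\,a_i\wedge b_i$. Let $\rho$ be one of these, and let $S$ be the edge or $\mathcal D$, respectively. Apply (iii) to $\rho\wedge z$, for $z$ as above and adjacent to all of $S$. This gives $[c(\rho),z]=0$, so $c(\rho)\in U(S)$ by Lemma 3.

For an edge, $U(S)=0$. In the other case, both $\rho$ and $U(S)$ have weight $2\epsilon_0$, whereas $\chi\ne0$. So $c(\rho)=0$ in both cases. Thus $c=M'\circ\mu$ with $M'\in\mathfrak{gl}(U)$. ∎

*Proof of Proposition 4.* Let $\nu_k\to\mu$ be such brackets. Let $\Sigma$ be a $\mathbb T$-invariant complement to the tangent space of the orbit. By the implicit function theorem, after changes of basis tending to the identity, we may assume $\nu_k\in\mu+\Sigma$.

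We claim that $\nu_k$ is $\mathbb T$-invariant for large $k$. Otherwise $D\cdot\nu_k\neq0$ for some $D\in\operatorname{Lie}\mathbb T$ and infinitely many $k$. This vector is tangent to $\mathcal Y$ at $\nu_k$, lies in $\Sigma$, and has no component of weight zero. A limit of its normalizations is a nonzero vector of $\mathcal T\cap\Sigma$ with no component of weight zero. This contradicts Lemma 5.

So $\nu_k$ is a 2-step bracket with the same commutation graph as $\mu$, and $v_i'=\nu_k(a_i,b_i)$ lies in $\mathbb R^3$ near $v_i$. Formulas (3.1) and (3.2) apply to it. Ranks cannot drop under small perturbations, and $\dim Z^2$ has not dropped. Therefore all triples in $\mathcal I$ remain dependent.

A $\mathbb Q$-form of $\nu_k$ induces $\mathbb Q$-structures on its derived algebra $U$ and on the quotient $A$. Let $\mathfrak d\subset\mathfrak{gl}(A)$ be the stabilizer of $\ker(\nu_k:\Lambda^2A\to U)$. It is defined over $\mathbb Q$ and contains $\operatorname{Lie}\mathbb T$.

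The algebra $\mathfrak d$ is diagonal. Indeed, for $x\neq x'$ choose an auxiliary $z\ne x'$ adjacent to $x$ but not to $x'$. For $M\in\mathfrak d$, the coefficient of $x'\wedge z$ in $M(x\wedge z)$ is $M_{x'x}$, and it must vanish.

Thus the vertex lines are exactly the common eigenlines of $\mathfrak d$ in $A\otimes\mathbb C$. The group $\operatorname{Aut}(\mathbb C)$ permutes them and preserves commutation. By (R) it fixes the data lines, so these are rational. Hence the lines $\mathbb Rv_i'$ are rational. By §3.1, they give points of $X(\mathbb Q)$ converging to $t$. ∎

## 4. Forcing a centre to stay central

In this section $\mathfrak g_0=A\oplus U\oplus W_0$ is any graded 3-step Lie algebra, with bracket $\mu_0$, such that $[A,A]=U$ and no nonzero element of $U$ is central. Put $n=\dim U$.

The symbol $O(1)$ denotes a bound computable from $\dim\mathfrak g_0$ alone. We fix an integer $\kappa$ larger than the finitely many such bounds that occur.

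### 4.1. The enlargement

We use spaces $V$ and $W$ with bases whose elements are called *lines* and *colours*. One colour is called $\infty$. We also use an alternating map $\omega:V\times V\to W$ that sends each pair of lines to $0$ or to $\pm$ a colour. Lines $x,y$ *commute* if $\omega(x,y)=0$. The colour $w$ *occurs at* $x$ if $\omega(x,y)=\pm w$ for some line $y$.

**Lemma 6.** *These data can be chosen so that the following hold for every set $S$ of at most $\kappa$ lines and colours. In each statement, the lines produced lie outside $S$ and commute with the lines of $S$.*

- **(F1)** *For each line $\ell\notin S$ there are lines $z_1,\dots,z_\kappa$ and colours $w_1,\dots,w_\kappa$ such that the $w_j$-coordinate of $\omega(v,z_i)$ is $\pm\delta_{ij}v_\ell$ for all $v\in V$. The $w_j$ lie outside $S$ and occur at no line of $S$.*
- **(F2)** *For each colour $w$ there are lines $x,y$ with $\omega(x,y)=w$.*
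- **(F3)** *For each line $x\notin S$ there are lines $y,y'$ such that $\omega(x,y)$, $\omega(x,y')$ and $\omega(y,y')$ all equal $\pm\infty$.*

*Proof.* Let $q$ be a large odd prime. Take the lines of the affine plane over $\mathbb F_q$, and let the colours be its points together with $\infty$. Split the $q+1$ directions into pairs.

Independently for each pair of distinct lines, put $\omega=0$ with probability $1/2$. Otherwise let $\omega$ be $\pm$ their intersection point if their directions are paired, and $\pm\infty$ if not.

For (F1), the candidates $z$ are the $q$ lines in the direction paired with that of $\ell$, with colours $z\cap\ell$. They are mutually disjoint, which gives the formula for the coordinates whenever $\omega(\ell,z_i)\neq0$. For (F2) with $w$ a point, use the $(q+1)/2$ paired couples of lines through $w$. For $w=\infty$, use disjoint couples of parallel lines. For (F3), use disjoint couples of lines parallel to $x$.

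In each case, a number of candidates bounded in terms of $\kappa$ must be discarded because of $S$. The others succeed independently with probability at least $2^{-2\kappa-3}$. So each condition fails with probability exponentially small in $q$, and there are polynomially many conditions. ∎

Identify a basis of $A$ with pairwise commuting lines, using (F2). Identify a basis of $W_0$ with colours other than $\infty$. Extend $\omega$ and $\mu_0$ by zero on the other basis vectors, and put
$$\mathfrak g=V\oplus U\oplus W,\qquad\mu=\omega+\mu_0.$$
Double brackets for $\mu$ equal those for $\mu_0$, so $\mu$ is a 3-step Lie bracket. Its derived algebra is $U\oplus W$. By (F1) and the hypothesis on $U$, its centre is $W$.

Call a line *free* if it is not in $A$. For free $z$ we have $\mu(\cdot,z)=\omega(\cdot,z)$. When using Lemma 6, we always add the bases of $A$ and $W_0$ to $S$, except for the line $\ell$ in (F1). Thus the lines produced are free, and the $w_j$ lie outside $W_0$.

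**Proposition 7.** *Let $\nu_k\to\mu$ be nilpotent Lie brackets on $\mathfrak g$. After changes of basis tending to the identity, and for large $k$, the bracket $\nu_k$ takes values in $U\oplus W$ and has $W$ in its centre.*

### 4.2. Reduction to linear algebra

Let $P_0$ be the space of alternating maps $\mathfrak g\times\mathfrak g\to U\oplus W$ that vanish on $W\times\mathfrak g$. Let $D$ be the operator equal to 1 on $V\oplus U$ and to 2 on $W$. For $\xi\in V^*$, extended by zero, put $(\xi\wedge D)(x,y)=\xi(x)Dy-\xi(y)Dx$. Let
$$P=\{p_0+\xi\wedge D: p_0\in P_0,\ \xi\in V^*\}.$$
It suffices to move $\nu_k$ into $P$. Indeed, $x$ then acts on $W$ by the scalar $2\xi(x)$, so nilpotency forces $\xi=0$.

Write $J(p)(x,y,z)=\sum_{\rm cyc}p(p(x,y),z)$. Let $p=p_0+\xi\wedge D$, and let $\gamma$ be the $U$-component of $p_0$. We have $J(\xi\wedge D)=0$ and $p_0(Dx,y)+p_0(x,Dy)-Dp_0(x,y)=\gamma(x,y)$. Expanding gives
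$$J(p)(x,y,z)=\sum_{\rm cyc}\Theta(\gamma(x,y))\,z,\qquad\text{where }\Theta(u)z=p_0(u,z)+\xi(z)u.\tag{4.1}$$
So the failure of the Jacobi identity on $P$ factors through $U$, which has bounded dimension.

The derivative of $J$ at $\mu$ is
$$de(x,y,z)=\sum_{\rm cyc}\bigl(\mu(e(x,y),z)+e(\mu(x,y),z)\bigr).$$
It kills the space $\mathcal B$ of coboundaries $\delta\psi=\mu(\psi\cdot,\cdot)+\mu(\cdot,\psi\cdot)-\psi\mu$, which is the tangent space to the orbit of $\mu$.

Choose a complement $\mathcal E$ to $P+\mathcal B$. By the implicit function theorem we may assume $\nu_k=p_k+e_k$, with $p_k\to\mu$ in $P$ and $e_k\to0$ in $\mathcal E$. Suppose that $e_k\ne0$ infinitely often. Passing to a subsequence, $e_k/|e_k|\to e\in\mathcal E\setminus\{0\}$. Since $J(\nu_k)=0$,
$$de=-\lim J(p_k)/|e_k|.$$

A *short relation* is an element $\rho\in\Lambda^2\mathfrak g$ that involves $O(1)$ basis vectors and satisfies $\mu(\rho)=0$. A *test* is a functional on $\operatorname{End}\mathfrak g$ that is a combination of at most $n+1$ matrix entries and vanishes on $\operatorname{ad}U$. Tests span the annihilator of $\operatorname{ad}U$. We claim:

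- **(a)** $de$ has no $V$-component.
- **(b)** For a short relation $\rho$, the map $z\mapsto de(\rho,z)$ has rank $O(1)$.
- **(c)** For a test $f$, the form $(x,y)\mapsto f(de(x,y,\cdot))$ has rank $O(1)$.

Statement (a) is immediate from (4.1).

For (b), fix $n$ basis wedges of $A$ whose brackets form a basis of $U$. Correct $\rho$ by a combination of these, tending to zero, so that $\gamma_k(\rho_k)=0$. By (4.1), the map $z\mapsto J(p_k)(\rho_k,z)$ is then a sum of $O(1)$ maps factoring through $U$. Rank bounds survive scaling and limits.

For (c), note that $\Theta_k\to\operatorname{ad}|_U$, which is injective. Correct $f$ by a combination of $n$ fixed matrix entries, tending to zero, so that it kills $\Theta_k(U)$. What remains of (4.1) is a sum of $O(1)$ bilinear forms of rank at most $n$.

We now show that (a), (b) and (c) imply $e\in P+\mathcal B$. This contradiction will prove Proposition 7.

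### 4.3. Determining $e$

Let $\alpha$ be the $V$-component of $e$. We may change $e$ by coboundaries.

**Step 1.** By (a), $\sum_{\rm cyc}\alpha(\mu(x,y),z)=0$. Given a colour $w$ and a basis vector $z$, use (F2) to write $w=\mu(x,y)$ with $x,y$ commuting with $z$. This gives $\alpha(W,\mathfrak g)=0$. Taking $x,y\in A$ then gives $\alpha(U,z)=0$ for every free line $z$.

**Step 2.** Let $\rho$ be a short relation involving the set $S$ of basis vectors. Then
$$de(\rho,z)=\mu(e(\rho),z)+\text{a combination of terms }\mu(e(x,z),x')\text{ and }e(\mu(x,z),x'),\tag{4.2}$$
with $x\neq x'$ in $S$.

Let $\ell\notin S$ be a line, and take $z_i,w_j$ from (F1). The terms $e(\mu(x,z_i),x')$ vanish. The terms $\mu(\cdot,x')$ have no $w_j$-coordinate. So the $w_j$-coordinate of $de(\rho,z_i)$ is $\pm\delta_{ij}\alpha(\rho)_\ell$. By (b), $\alpha(\rho)_\ell=0$. Thus $\alpha(\rho)\in\operatorname{span}S$.

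Apply this to $x\wedge y-x'\wedge y'$, where both pairs have bracket $w$. It shows that $\alpha(x,y)_\ell$ is the same for all pairs with bracket $w$ that avoid $\ell$. Call this number $\psi(w)_\ell$. This defines $\psi:W\to V$, which we extend by zero.

After adding $\delta\psi$ to $e$, we have
$$\alpha(x,y)=a_{xy}\,y-a_{yx}\,x\tag{4.3}$$
for scalars $a_{xy}$, whenever $x,y$ are distinct lines not both in $A$. For commuting lines, this follows from the short relation $x\wedge y$. Put $a_{zy}=0$ for basis vectors $z$ of $U\oplus W$, in agreement with Step 1.

**Step 3.** Let $z$ be a basis vector. For free lines $x,y$ different from $z$ and commuting with it, (4.3) gives
$$de(x,y,z)=e(\omega(x,y),z)+(a_{zx}+a_{zy})\,\omega(x,y)+\mu(e(x,y)_U,z).\tag{4.4}$$
Let $2\xi(z)$ be the $\infty$-coordinate of $e(z,\infty)$. Call such a line $x$ *exceptional for $z$* if $c_x=a_{zx}-\xi(z)$ is nonzero. We claim that there are $O(1)$ exceptional lines.

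The matrix entry $M\mapsto(Mz)_\infty$ is a test. By (4.4), the associated form vanishes on commuting pairs, and equals $\pm(c_x+c_y)$ on pairs with $\omega(x,y)=\pm\infty$.

Suppose $x_1,\dots,x_r$ are exceptional. Use (F3) to choose $y_i,y_i'$ for each $x_i$, commuting with $z$ and with all the lines of the other triples. Take the rows $y_i,y_i'$ and the columns $x_i,y_i,y_i'$. The resulting matrix is block diagonal. Each block is nonzero, since the three pairwise sums of $c_{x_i},c_{y_i},c_{y_i'}$ cannot all vanish. By (c), $r=O(1)$.

In particular, $\xi$ vanishes on $U\oplus W$.

**Step 4.** Fix a colour $w$ and a test $f$. By (F2), choose many mutually commuting pairs $x_i,y_i$ with $\omega(x_i,y_i)=w$. Choose them to be distinct from, commute with, and be non-exceptional for each basis vector on which $f$ evaluates.

By (4.4), the form in (c) is block diagonal on these pairs, and every block has entry $f(e(w,\cdot)+2\xi(\cdot)w)$. By (c), this entry is zero. Since tests span the annihilator of $\operatorname{ad}U$,
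$$e(w,\cdot)+2\xi(\cdot)w=\operatorname{ad}\psi'(w)\quad\text{for a linear map }\psi':W\to U.$$

Subtract $\delta\psi'+\xi\wedge D$ from $e$. By (4.1), $d(\xi\wedge D)$ takes values in $U$, so (b) still holds. The form (4.3) is also preserved. We now have $e(W,\mathfrak g)=0$. Moreover, $\alpha(x,z)\in\mathbb Rx$ whenever $x$ is a basis vector and $z\ne x$ is a free line that commutes with $x$ and is not exceptional for it.

**Step 5.** Return to (4.2), now with a line $\ell\in S$. Apply (F1) to $S\setminus\{\ell\}$, also avoiding the lines exceptional for its elements.

The terms $e(\mu(x,z_i),x')$ vanish because $\mu(x,z_i)\in W$. The terms $\mu(e(x,z_i),x')$ with $x'\neq\ell$ have no $w_j$-coordinate, as before. For $x'=\ell$, Step 4 gives
$$\mu(e(x,z_i),\ell)\in\mathbb R\,\omega(x,\ell)+U+W_0.$$
This has no $w_j$-coordinate either, because $w_j$ does not occur at $x$. Hence $\alpha(\rho)_\ell=0$ by (b). Together with Step 2, this shows that $\alpha$ kills every short relation.

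Short relations span $\ker\mu$. Indeed, $\mu$ sends each basis wedge outside $\Lambda^2(A\oplus U)$ to $0$ or to $\pm$ a colour. So modulo short relations, any relation is a sum of an element of $\Lambda^2(A\oplus U)$ and multiples of one chosen wedge for each colour. Only colours in $W_0$ can appear, so this relation is itself short.

Therefore $\alpha=\psi''\circ\mu$ for some $\psi'':U\oplus W\to V$. By (4.3), applied to two disjoint pairs of the same colour, $\psi''(W)=0$. Adding $\delta\psi''$ to $e$ gives $\alpha=0$ and keeps $e(W,\mathfrak g)=0$. The result lies in $P_0$. This proves Proposition 7. ∎

## 5. Proofs of Theorem B and the corollaries

*Proof of Theorem B.* Let $\mathfrak g(X,t)$ be the algebra of §4.1 built from the algebra $\mathfrak g_0$ of §3.3. Lemma 3 verifies the hypothesis on $U$.

By (3.2), $\partial$ has constant rank on $X(\mathbb R)$. So the dimension, the graph and $\omega$ can be fixed independently of $t$. The graph and $\omega$ can be found by finite search, and the rest is linear algebra over $\mathbb Q(t)$.

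Use a coordinate complement to $\operatorname{im}\partial$ as a model of $W_0$. Then the structure constants are rational functions of $t$ over $\mathbb Q$, regular near the given point. If $t$ is a limit of rational points, $\mathfrak g(X,t)$ is therefore a limit of rational nilpotent algebras. By Theorem A its group is approximable.

Conversely, suppose the group is approximable. By Theorem A, its bracket is a limit of nilpotent brackets $\nu_k$ with $\mathbb Q$-forms. Apply Proposition 7. By semicontinuity, for large $k$ the centre of $\nu_k$ is exactly $W$, and its derived algebra is exactly $U\oplus W$. So both are rational subspaces.

Rational subspaces are dense in each Grassmannian of $\mathfrak g/(U\oplus W)$. After a further small change of basis in $V$, we may thus assume that $A\oplus U\oplus W$ is rational too. It is a subalgebra, since it contains the derived algebra.

Its quotient by $W$ is a bracket $\bar\nu_k$ on $A\oplus U$. This bracket takes values in $U$, has a $\mathbb Q$-form, and converges to the bracket of $\mathfrak h$. The elements of $\Lambda^2A^*$ are cocycles for $\bar\nu_k$. So are the $W_0$-coordinates of $\nu_k$, because $W$ is central. By (3.1), these cocycles converge to a spanning set of $Z^2(\mathfrak h)$. Hence $\bar\nu_k\in\mathcal Y$ for large $k$, and Proposition 4 shows that $t$ is a limit of rational points. ∎

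*Proof of Corollary C.* Let $G$ be connected of step at most 2. Extend a basis of $\Lambda$ to a basis of the centre of $\mathfrak g$, and then to a basis of $\mathfrak g$. Replacing the nonzero structure constants by nearby rationals gives $G$-rational brackets. So $G$ is approximable.

For the second statement, take $X=\{t^2=2\}$ and $t=\sqrt2$. In each of the three listed situations, the identity component has a model. This model pulls back to the simply connected group. By Theorem A that group would be approximable, contradicting Theorem B. ∎

The direct sum of this algebra with its Galois conjugate has a $\mathbb Q$-form. So a direct factor of an approximable group need not be approximable.

*Proof of Corollary D.* We may assume that $f$ is nonconstant. Let $F(y,s)$ be its homogenization, and put
$$X=\{(y,s,r): F(y,s)=0,\ s=r^2-2\},\qquad t=(0,0,\sqrt2).$$
Every rational point of $X$ has $s\ne0$, and so gives a rational zero $y/s$ of $f$. Conversely, let $y_0$ be a rational zero of $f$. The points $((r^2-2)y_0,\ r^2-2,\ r)$, with rational $r\to\sqrt2$, lie in $X(\mathbb Q)$ and converge to $t$. Apply Theorem B. ∎

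## 6. A complement: $p$-adic groups

**Proposition 8.** *A $p$-adic Lie group is approximable if and only if each of its compactly generated open subgroups has arbitrarily small compact open normal subgroups with LEF quotient.*

*Proof.* Sufficiency follows as at the end of §2.4, since every compact set lies in a compactly generated open subgroup.

For necessity, let $H$ be a compactly generated open subgroup of an approximable group. Then $H$ is approximable. Let $B\subset H$ be a compact open subgroup. Dividing by its normal core, we may assume that the core is trivial. It suffices to show that $H$ is then discrete.

Choose a symmetric compact open generating set $S=BSB$ containing 1. Put $B_0=B$ and $B_{j+1}=\bigcap_{s\in S}sB_js^{-1}$. These are open normal subgroups of $B$ with trivial intersection. A $p$-adic Lie group has a torsion-free open subgroup, so some $B_r$ is torsion-free.

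In a model of $H$, the preimages $\hat B$ and $\hat S$ are internal. The same recursion defines $\hat B_j$ for all $j\in{}^*\mathbb N$. This chain stabilizes at a subgroup $\hat C\subset\ker\pi$ normalized by $\hat S$.

Suppose $\hat B_r\ne\hat C$. Among the elements of $\hat B_r$ of ${}^*$prime order modulo $\hat C$, choose $g\in\hat B_j\setminus\hat B_{j+1}$ with $j$ least. If $j>r$, conjugating by a suitable element of $\hat S$ lowers $j$ by one. So $j=r$.

Thus $g$ has nontrivial image in the finite group $B_r/B_{r+1}$, and its prime order is standard. Then $\pi(g)$ is a nontrivial torsion element of $B_r$, a contradiction. Hence $B_r=\pi(\hat C)=1$. ∎
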